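# The exact risk of residual-constrained ℓ₁ minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basis pursuit denoising recovers a sparse signal by minimizing the $\ell_1$ norm subject to a bound $\sigma$ on the residual. Berk, Plan and Yilmaz showed that for very sparse signals in $\mathbb R^N$ its worst-case risk is at least of order $N^q$, for some unspecified $q>0$, however $\sigma$ is chosen. We determine this risk to first order. For $s$-sparse signals and $m\times N$ matrices with vanishing restricted isometry constants, including identity and i.i.d. subgaussian matrices, the optimally tuned worst-case risk is asymptotic to
$$2s\log(N/s)+\frac{2\sqrt{m\log\log N}}{\log(N^2/m)}.$$
One explicit choice of $\sigma$, independent of $s$, attains it. We also compute the risk as a function of $\sigma$, and locate the sparsity at which the program stops being suboptimal. Up to a constant, the second term is a lower bound for every matrix with normalized columns, provided $\log N\le\sqrt m/8$. For general norms, the corresponding universal lower bound on prediction risk is $\frac12\log m$, and it is attained.

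*Keywords:* parameter instability, basis pursuit, proximal denoising, compressed sensing, minimax risk.

## 1. Introduction

Recovering a sparse vector from noisy linear measurements is a basic task in signal processing and statistics. One observes
$$y=Ax_0+\eta z,\qquad A\in\mathbb R^{m\times N},\quad z\sim\mathcal N(0,I_m),\quad \eta>0,$$
where $x_0$ belongs to the set $\Sigma_s^N$ of vectors with at most $s$ nonzero entries. The case $A=I$ is proximal denoising (PD), and the case $m<N$ is compressed sensing (CS). Three convex programs are in common use:
$$\hat x(\tau)\in\arg\min\{\|y-Ax\|_2:\|x\|_1\le\tau\},\tag{LS$_\tau$}$$
$$x^\sharp(\lambda)\in\arg\min\{\tfrac12\|y-Ax\|_2^2+\lambda\|x\|_1\},\tag{QP$_\lambda$}$$
$$\tilde x(\sigma)\in\arg\min\{\|x\|_1:\|y-Ax\|_2\le\sigma\}.\tag{BP$_\sigma$}$$

For fixed data the programs trace the same solution path. Their parameters, however, are matched in a way that depends on the noise, so their risks can differ. Berk, Plan and Yilmaz [4] exhibited an unstable regime for each program in the PD setting. The first two programs are order-optimal once correctly tuned. Their theorem on (BP$_\sigma$) says that no tuning suffices: for fixed $s$, there is a signal whose risk is at least $CN^q$ for every $\sigma$, whereas the minimax risk has order $\log N$.

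This leaves several questions. How large is the best risk of (BP$_\sigma$)? Which $\sigma$ achieves it? How sparse must the signal be for the defect to appear? Can a well-chosen matrix remove it? We answer all four.

The answers come from an asymmetry in the discrepancy $D=\|z\|_2^2-\sigma^2/\eta^2$. For a very sparse signal, each unit of negative discrepancy costs one unit of normalized squared error. Each unit of positive discrepancy costs only about $1/\log(N^2/m)$. Since $D$ fluctuates on the scale $\sqrt m$, the best parameter shifts $D$ upward by $\sqrt{2\log\log N}$ standard deviations. In particular, at the best parameter the true signal is infeasible with probability tending to one.

## 2. Summary of results to follow

Throughout, $A$ has rank $m$, since otherwise (BP$_\sigma$) is infeasible with positive probability. As in [5], if there are several solutions, $\tilde x(\sigma)$ is one farthest from $x_0$, with ties broken lexicographically. The risk is
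$$\tilde R(\sigma;x_0,A,\eta):=\eta^{-2}\,\mathbb E_z\|\tilde x(\sigma)-x_0\|_2^2 .$$
We write $a\sim b$ when $a/b\to1$ as $N\to\infty$. The next three statements are simplified forms of the results in Sections 4 and 5. The first concerns the setting of [4].

**Theorem 2.1 (Proximal denoising).** *If $1\le s=o(N)$, then*
$$\inf_{\sigma>0}\sup_{x_0\in\Sigma_s^N}\tilde R(\sigma;x_0,I,\eta)\sim\sup_{x_0\in\Sigma_s^N}\inf_{\sigma>0}\tilde R(\sigma;x_0,I,\eta)\sim 2s\log\frac Ns+\frac{2\sqrt{N\log\log N}}{\log N}.$$

The minimax risk over all estimators is asymptotic to $2s\log(N/s)$ [9, 12]. Thus (BP$_\sigma$) is order-optimal exactly when $s$ is at least of order $\sqrt{N\log\log N}/\log^2N$. Well above this level, it is optimal including the constant. The same law holds in CS.

**Theorem 2.2 (Compressed sensing).** *Let $\sqrt m\,A$ have i.i.d. entries from a fixed subgaussian law with mean $0$ and variance $1$. Suppose $m\le N$, $1\le s\le N$ and $s\log(eN/s)+\log^4N=o(m)$. Then, in probability over $A$,*
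$$\inf_{\sigma>0}\sup_{x_0\in\Sigma_s^N}\tilde R(\sigma;x_0,A,\eta)\sim 2s\log\frac Ns+\frac{2\sqrt{m\log\log N}}{\log(N^2/m)}.$$

In both theorems the minimax value is attained asymptotically at
$$\sigma^2=\eta^2\big(m-2\sqrt{m\log\log N}\big).$$
Finally, no choice of matrix avoids the second term.

**Theorem 2.3 (Arbitrary matrices).** *Let $m$ exceed a universal constant and let $\log N\le\sqrt m/8$. If the columns of $A$ have Euclidean norm at most $1$, then*
$$\sup_{x_0\in\Sigma_1^N}\inf_{\sigma>0}\tilde R(\sigma;x_0,A,\eta)\ge\frac{\sqrt{m\log\log N}}{16\log N}.$$

Section 6 treats general norms. The main proofs are collected in Section 7.

### 2.1 Related work

The closest results are those of Berk, Plan and Yilmaz. For PD with $s$ fixed, they prove a lower bound of order $\sqrt N$ when $\sigma>\eta\sqrt N$, and a maximin lower bound of order $N^q$ over all $\sigma$ [4]. In [5] they obtain a power-law minimax lower bound for subgaussian matrices with $m/N\to\gamma\in(0,1)$, and conjecture that suboptimality extends to general gauges. Their exponents are not identified, and they give no matching upper bound. We keep their division into underconstrained and overconstrained regimes, and Lemma 4.1 adapts their underconstrained argument. Later sensitivity results concern the penalized program [3] and programs of type (LS$_\tau$) [19].

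It is known that fluctuations of $\|z\|_2^2$ limit residual-based tuning. Blanchard, Hoffmann and Reiß [6] found a remainder of the order of the square root of the dimension for early stopping of truncated SVD estimators.

The sharp value $2s\log(N/s)$ is attained, under suitable conditions, by false discovery rate thresholding [1], by SLOPE [17], and by (QP$_\lambda$) tuned using $s$ [2]. Lemma 7.3 uses a form of Bellec's noise barrier inequality [2]. Proposition 4.2 is the analogue for (BP$_\sigma$) of the degrees-of-freedom formula for (QP$_\lambda$) [10, 18, 20], and follows the same strategy of differentiating on sets of constant sign pattern.

### 2.2 Notation

By scaling we take $\eta=1$ from now on, and write $\tilde R(\sigma;x_0)$. Let $T$ be a set of exactly $s$ indices containing the support of $x_0$. Put
$$h=\tilde x-x_0,\qquad r=y-A\tilde x=z-Ah,\qquad g=A^\top z,$$
$$X=\|z\|_2^2-m,\qquad \mu=m-\sigma^2,\qquad D=\|z\|_2^2-\sigma^2=\mu+X.$$
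For $t>0$ let $\ell(t)=2\log(e+N/t)$. The function $t\ell(t)$ is increasing, and
$$0\le\ell(t)-\ell(u)\le2\log(u/t)\qquad(0<t\le u).\tag{2.1}$$
Let $\psi(t)=t/\ell(t)$ for $t>0$ and $\psi(t)=0$ otherwise. This function is nondecreasing. Set
$$R_0=s\ell(s),\qquad L=\log(N^2/m),\qquad \mu_*=2\sqrt{m\log\log N},\qquad W=\mu_*/L.$$
Then $R_0\ge2\log N$, and $R_0\sim2s\log(N/s)$ if $s=o(N)$. Also $\log N\le L\le2\log N$, so (2.1) gives
$$\ell(t)\sim L\quad\text{whenever }|\log(t/\sqrt m)|=O(\log\log N).\tag{2.2}$$
We write $t_\pm=\max\{\pm t,0\}$, and $\phi,\Phi$ for the standard normal density and distribution function. The constants $c,C>0$ may change between occurrences.

## 3. Main theoretical tools

### 3.1 Tools from convex analysis

Feasibility of $\tilde x$ reads
$$\|Ah\|_2^2+D\le2\langle g,h\rangle,\qquad\text{with equality if }\tilde x\ne0.\tag{3.1}$$
Equality holds because a nonzero point with slack in the constraint could be shrunk. Note that $\tilde x=0$ exactly when $\|y\|_2\le\sigma$.

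**Lemma 3.1 (Optimality conditions).**

(a) *If $\|y\|_2\ge\sigma$, then all solutions have the same residual $r$, and $\|r\|_2=\sigma$. Moreover $A^\top r=\lambda v$, where $\lambda=\|A^\top r\|_\infty>0$ and $v\in\partial\|\tilde x\|_1$, and*
$$D=\|Ah\|_2^2+2\lambda\|h_{T^c}\|_1+2\lambda\langle v_T,h_T\rangle.\tag{3.2}$$

(b) *The columns of $A$ indexed by the support of $\tilde x$ are linearly independent.*

(c) *If $\|\tilde x\|_1\le\|x_0\|_1+\beta$, then $\|h\|_1\le2\sqrt s\|h\|_2+\beta$.*

*Proof.* (a) The residuals of the solutions form a convex subset of a sphere, hence a single point. The relation $A^\top r=\lambda v$ is the KKT condition, and Slater's condition holds because $A$ is onto. Expanding $\|z\|_2^2=\|r+Ah\|_2^2$ gives (3.2).

(b) Suppose $Au=0$ for some $u\neq0$ supported in the support of $\tilde x$. The $\ell_1$ norm is affine along $\tilde x+tu$ for small $|t|$, so these points are all solutions. One of them is farther from $x_0$ than $\tilde x$, a contradiction.

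(c) The triangle inequality gives $\|h_{T^c}\|_1\le\|h_T\|_1+\beta$. ∎

Let $\delta_k$ be the least number such that $\big|\|Au\|_2^2-\|u\|_2^2\big|\le\delta_k\|u\|_2^2$ on $\Sigma_k^N$. Given an integer $K$, define
$$\|u\|_*=\|u\|_2+\|u\|_1/\sqrt K,\qquad \|u\|_{[K]}=\max_{|J|\le K}\|u_J\|_2.$$
The next lemma is the usual block decomposition argument [8, 11].

**Lemma 3.2.** *Let $K\ge4s$ and $\delta:=\delta_{2K}\le1/16$. For $u\in\mathbb R^N$ and $z'\in\mathbb R^m$,*
$$\|(I-A^\top A)u\|_{[K]}\le\delta\|u\|_*,\qquad\big|\|Au\|_2^2-\|u\|_2^2\big|\le\delta\|u\|_*^2,\qquad\|A^\top z'\|_{[K]}\le2\|z'\|_2.$$
*If also $\|u\|_1\le2\sqrt s\|u\|_2+\beta$, then $\|u\|_*\le4\|Au\|_2+2\beta/\sqrt K$.*

*Proof.* Split $u$ into blocks $u^{(j)}$ of $K$ entries, in decreasing order of magnitude. Then $\sum_j\|u^{(j)}\|_2\le\|u\|_*$. For $K$-sparse $u',u''$ we have $|\langle(I-A^\top A)u',u''\rangle|\le\delta\|u'\|_2\|u''\|_2$. This gives the first two bounds. The third holds because any $K$ columns form a matrix of norm at most $\sqrt{1+\delta}$. For the last claim,
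$$\|u\|_*\le2\|u\|_2+\beta/\sqrt K\le2\|Au\|_2+2\sqrt\delta\,\|u\|_*+\beta/\sqrt K.\qquad∎$$

For $w\in\mathbb R^N$ and $u\ge0$, denote the norm of the soft-thresholded off-support part of $w$ by
$$F_w(u)=\Big(\sum_{i\notin T}(|w_i|-u)_+^2\Big)^{1/2}.$$

**Lemma 3.3.** *If $\|w-w'\|_{[K]}\le\rho$, then $F_{w'}(u+\rho/\sqrt K)\le F_w(u)+\rho$ for all $u\ge0$.*

*Proof.* The $K$ largest entries of $w'-w$ have Euclidean norm at most $\rho$. The others have magnitude at most $\rho/\sqrt K$, and are absorbed by the increase in threshold. ∎

### 3.2 Tools from probability theory

We use the following standard results.

*Chi-squared tails* [13]. For $t,u>0$,
$$\mathbb P(X\ge2\sqrt{mt}+2t)\le e^{-t},\qquad \mathbb E(X+u)_-\le\frac{2m}u\,e^{-u^2/4m}.\tag{3.3}$$
The second bound follows by integrating $\mathbb P(X\le-u)\le e^{-u^2/4m}$.

*Berry–Esseen theorem.* For all $u$,
$$\mathbb P(X\le-u)\ge\Phi(-u/\sqrt{2m})-C/\sqrt m.\tag{3.4}$$

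*Gaussian concentration and isoperimetry* [7]. A $1$-Lipschitz function of $z$ exceeds its mean by $u\ge 0$ with probability at most $e^{-u^2/2}$. If $E$ is closed and $\mathbb P(z\in E)\ge e^{-t^2/2}$ with $t\ge0$, then
$$\mathbb P(\operatorname{dist}(z,E)>t+u)\le e^{-u^2/2}\qquad(u\ge0).\tag{3.5}$$

*Sudakov–Fernique inequality* [7]. If centred Gaussian vectors satisfy $\mathbb E(U_i-U_j)^2\ge\mathbb E(V_i-V_j)^2$ for all $i,j$, then $\mathbb E\max_iU_i\ge\mathbb E\max_iV_i$.

*Stein's identity* [16]. If $\varphi:\mathbb R^m\to\mathbb R^m$ is Lipschitz, then $\mathbb E\langle z,\varphi(z)\rangle=\mathbb E\operatorname{div}\varphi(z)$.

## 4. (BP$_\sigma$) suboptimality for arbitrary matrices

In this section the columns of $A$ have norm at most $1$, and $m_0$ is a sufficiently large universal constant. No incoherence or randomness is assumed.

### 4.1 Underconstrained (BP$_\sigma$)

When $D<0$, the program spends its spare residual on shrinking the signal. This is costly even if it happens rarely, so the underconstrained regime extends below $\sigma^2=m$.

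**Lemma 4.1.** *Let $m\ge m_0$ and $\log N\le\sqrt m/8$. Let $x_0\in\Sigma_1^N$ satisfy $\|x_0\|_2\ge m^{1/4}$. If $\mu\le\sqrt{m\log\log N}$, then*
$$\tilde R(\sigma;x_0)\ge\frac{\sqrt m}{16(\log N)^{1/3}}.$$

### 4.2 Overconstrained (BP$_\sigma$)

When $D>0$, the solution must correlate with the noise. Its expected correlation equals the expected number of coordinates it uses.

**Proposition 4.2 (Degrees of freedom).** *For every $x_0$ and $\sigma>0$, $\ \mathbb E\langle z,Ah\rangle=\mathbb E\|\tilde x(\sigma)\|_0$.*

A vector with so few coordinates can achieve this correlation only if its Euclidean norm is large.

**Corollary 4.3.** *If $x_0\in\Sigma_s^N$ and $\mu\ge2s$, then $\tilde R(\sigma;x_0)\ge\psi(\mu)/8$.*

### 4.3 Maximin results

The two regimes together give the following result, which contains Theorem 2.3.

**Theorem 4.4.** *Let $m\ge m_0$ and $\log N\le\sqrt m/8$. Every $x_0\in\Sigma_1^N$ with $\|x_0\|_2\ge m^{1/4}$ satisfies*
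$$\inf_{\sigma>0}\tilde R(\sigma;x_0)\ge\frac{\sqrt{m\log\log N}}{16\log N}.$$

**Remark 4.5.** Replacing $(A,x_0)$ by $(A/c,cx_0)$ multiplies the risk by $c^2$. The matrices of [5] have columns of norm at most $2$ with high probability. Theorem 4.4 therefore improves the power law proved there to order $\sqrt{N\log\log N}/\log N$, in maximin form.

## 5. (BP$_\sigma$) exact risk

**Definition 5.1.** A sequence $(A,s,k)$, indexed by $N\to\infty$, with integers $s,k\ge1$, is *admissible* if

1. $\max\{2s,\sqrt m\log N\}\le k=o(N)$;
2. $\delta_{2k}(A)\to0$;
3. the pseudoinverse satisfies $\|A^\dagger\|\le N^{C}$ for some fixed $C$.

All sequences in this section are admissible. The third condition is used only to bound the loss on an event of very small probability.

### 5.1 The loss and the risk as functions of $\sigma$

To first order, the worst-case loss depends on the noise only through $D$. Define
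$$\Psi(t)=\max\{R_0,-t\}+\psi(t).$$
The first term is the error on the support, and the second is the error off it.

**Theorem 5.2 (Loss).** *There is a sequence $\varepsilon_N\to0$ with the following property. For large $N$ and each $T$ of size $s$, there is an event of probability at least $1-e^{-\sqrt{\log N}/3}$ on which*
$$\min\Big\{(1-\varepsilon_N)\Psi(D),\ \min_{i\in T}x_{0,i}^2\Big\}\le\|\tilde x(\sigma)-x_0\|_2^2\le(1+\varepsilon_N)\Psi(D),$$
*simultaneously for all $x_0$ supported in $T$ and all $\sigma>0$ with $D\le5k$.*

**Theorem 5.3 (Risk).** *Let $\mathcal R(\sigma)=\mathbb E\,\Psi(\|z\|_2^2-\sigma^2)$. Uniformly over $\sigma^2\ge m-k$,*
$$\sup_{x_0\in\Sigma_s^N}\tilde R(\sigma;x_0)\sim\mathcal R(\sigma).$$
*The same asymptotic holds for $\tilde R(\sigma;x_0)$, uniformly over all $x_0\in\Sigma_s^N$ having $s$ entries of magnitude at least $(\sigma^2+N)^{1/2}$.*

A common rule sets $\sigma^2$ a fixed number of standard deviations above the mean of $\|z\|_2^2$ [8]. Its risk can now be read off.

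**Corollary 5.4.** *Fix $a\in\mathbb R$ and let $\sigma^2=m+a\sqrt{2m}$. If $R_0=o(\sqrt m)$, then*
$$\sup_{x_0\in\Sigma_s^N}\tilde R(\sigma;x_0)\sim\sqrt{2m}\,\big(a\Phi(a)+\phi(a)\big).$$
*In particular, the worst-case risk at $\sigma^2=m$ is asymptotic to $\sqrt{m/\pi}$.*

### 5.2 Minimax results

**Theorem 5.5 (Minimax risk).** *Let $\sigma_*^2=m-\mu_*$. Then*
$$\inf_{\sigma>0}\sup_{x_0\in\Sigma_s^N}\tilde R(\sigma;x_0)\sim\sup_{x_0\in\Sigma_s^N}\tilde R(\sigma_*;x_0)\sim R_0+W.$$

Comparison with Corollary 5.4 quantifies the parameter instability. When $R_0=o(W)$, moving from $\sigma_*$ to $\sqrt m$ is a relative change of only about $\sqrt{(\log\log N)/m}$. It multiplies the risk by about $L/(2\sqrt{\pi\log\log N})$.

**Corollary 5.6 (Phase transition).** *Let $s_*=2\sqrt{m\log\log N}/L^2$. If $s/s_*\to c\in[0,\infty]$, then*
$$\frac{\inf_\sigma\sup_{x_0\in\Sigma_s^N}\tilde R(\sigma;x_0)}{2s\log(N/s)}\longrightarrow1+\frac1c .$$

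### 5.3 Maximin results

Under a slightly stronger hypothesis, letting $\sigma$ depend on the signal does not help.

**Theorem 5.7 (Maximin risk).** *If also $s\log^2(N/s)=o(k)$, then*
$$\sup_{x_0\in\Sigma_s^N}\inf_{\sigma>0}\tilde R(\sigma;x_0)\sim R_0+W.$$

## 6. (BP$_{\sigma,\mathcal K}$) suboptimality for general norms

Now replace $\|\cdot\|_1$ by an arbitrary norm $\|\cdot\|_{\mathcal K}$. Let $\mathcal T$ be the closed cone generated by $\{A(x-x_0):\|x\|_{\mathcal K}\le\|x_0\|_{\mathcal K}\}$. Write $\mathrm P_{\mathcal T}$ for the projection onto it, and $d=\mathbb E\|\mathrm P_{\mathcal T}z\|_2^2$ for its statistical dimension.

The norm-constrained program with $\tau=\|x_0\|_{\mathcal K}$ satisfies $\mathbb E\|A(\hat x-x_0)\|_2^2\le d$, and this is sharp in the low-noise limit [14, Theorem 2.1]. So $d$ is the natural benchmark.

**Theorem 6.1.**

(a) *Uniformly over all $A$, norms and signals with $d\le\sqrt m/8$ and $\|Ax_0\|_2\ge m^{1/4}$,*
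$$\inf_{\sigma>0}\mathbb E\|A(\tilde x(\sigma)-x_0)\|_2^2\ge\big(\tfrac12-o(1)\big)\log m\qquad(m\to\infty).$$

(b) *Let $A=I$, let $N$ be large, and let $1\le\nu\le N$. There are a norm and a $\sigma>0$ such that every nonzero multiple $x_0$ of $e_1$ satisfies $c\nu\le d\le C\nu$ and*
$$\big(\mathbb E\|\tilde x(\sigma)-x_0\|_2^2\big)^{1/2}\le\sqrt{\tfrac12\log N}+2\sqrt\nu+C.$$

The conjecture in [5] does not come with precise hypotheses. For prediction risk, Theorem 6.1 identifies what can be said in terms of $d$ alone. If $d=o(\log m)$, the residual-constrained program is suboptimal for every norm. If $d$ has order $\log m$ or larger, it can be order-optimal. Taking $\nu=1$ shows that the constant $\frac12$ is sharp, so no power law holds for all norms.

## 7. Proofs

### 7.1 Proofs for arbitrary matrices

*Proof of Lemma 4.1.* Consider the event
$$\big\{X\le-\sqrt{m\log\log N}-\sqrt m,\quad\|g\|_\infty^2\le4\log N\big\}.$$
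By (3.4) and a union bound, its probability is at least $(\log N)^{-1/4+o(1)}-C/\log N-1/N$. This exceeds $(\log N)^{-1/3}$ when $N\ge m\ge m_0$.

On this event $D\le-\sqrt m$. Hence $x_0$ is feasible, and $\|h\|_1\le2\|h\|_2$ by Lemma 3.1(c). If $\tilde x=0$, then $\|h\|_2^2\ge\sqrt m$. Otherwise, equality in (3.1) and the bound $\|Ah\|_2\le\|h\|_1$ give
$$\sqrt m\le\|h\|_1^2+2\|g\|_\infty\|h\|_1\le2\|h\|_1^2+\|g\|_\infty^2\le8\|h\|_2^2+\sqrt m/2.$$
In both cases $\|h\|_2^2\ge\sqrt m/16$. ∎

*Proof of Proposition 4.2.* We first show that $y\mapsto r(y)$ is Lipschitz. It is the identity on $\{\|y\|_2\le\sigma\}$. Take $y,y'$ of norm at least $\sigma$, with residuals $r,r'$ and multipliers $\lambda,\lambda'$ as in Lemma 3.1. Monotonicity of the subdifferential gives
$$\langle r/\lambda-r'/\lambda',\ (y-y')-(r-r')\rangle\ge0.$$
The first vector is a positive multiple of $(r-r')+\kappa(r+r')$, where $\kappa=(\lambda'-\lambda)/(\lambda+\lambda')$. Since $r+r'\perp r-r'$, we obtain
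$$\|r-r'\|_2^2\le(\|r-r'\|_2+2\sigma|\kappa|)\,\|y-y'\|_2.$$
As $A$ has rank $m$, the map $r\mapsto\|A^\top r\|_\infty$ is a norm. Equivalence of norms gives $\sigma|\kappa|\le C_A\|r-r'\|_2$. So $r$ is Lipschitz on both closed regions. Splitting line segments at the sphere shows that it is Lipschitz on $\mathbb R^m$.

Next we compute its divergence. Fix a nonempty support $J$ and a sign pattern $\varsigma$, and consider the set of $y$ for which $\tilde x$ has this support and these signs. By Lemma 3.1(b) we may assume that $A_J$ has independent columns. Let $\Pi$ be the orthogonal projection onto $(\operatorname{range}A_J)^\perp$. On this set,
$$\Pi r=\Pi y,\qquad (I-\Pi)r=\lambda A_J(A_J^\top A_J)^{-1}\varsigma\ne0.$$
Therefore $\|\Pi y\|_2<\sigma$ and
$$r(y)=\Pi y+(\sigma^2-\|\Pi y\|_2^2)^{1/2}\,w$$
for a fixed unit vector $w\in\operatorname{range}A_J$. The right side is smooth on $\{\|\Pi y\|_2<\sigma\}$. Its divergence is $m-|J|$, because the gradient of the square root is orthogonal to $w$.

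Two locally Lipschitz maps have the same derivative almost everywhere on the set where they agree. There are finitely many pairs $(J,\varsigma)$, and $r(y)=y$ when $\tilde x=0$. Hence $A\tilde x=y-r(y)$ has divergence $\|\tilde x\|_0$ almost everywhere. Stein's identity and $\mathbb E\langle z,Ax_0\rangle=0$ complete the proof. ∎

*Proof of Corollary 4.3.* Let $n=\mathbb E\|\tilde x\|_0=\mathbb E\langle g,h\rangle$. Taking expectations in (3.1) gives $n\ge\mu/2\ge s$. So the support $J$ of $h$ satisfies $\mathbb E|J|\le2n$.

For any $t>0$ we have $\|g_J\|_2^2\le t|J|+\sum_i(g_i^2-t)_+$ and $\mathbb E(g_i^2-t)_+\le2e^{-t/2}$. Choosing $t=\ell(2n)\ge2$ gives
$$\mathbb E\|g_J\|_2^2\le2nt+4n\le4n\,\ell(2n).$$
By Cauchy–Schwarz, $n^2\le4n\,\ell(2n)\,\tilde R$. Thus $\tilde R\ge\psi(2n)/8\ge\psi(\mu)/8$. ∎

*Proof of Theorem 4.4.* Let $\mu_1=\sqrt{m\log\log N}$. If $\mu\le\mu_1$, apply Lemma 4.1. Otherwise apply Corollary 4.3, using $\psi(\mu)\ge\psi(\mu_1)$ and $\ell(\mu_1)\le2\log N$. ∎

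### 7.2 Supporting lemmas for the exact risk

Fix an admissible sequence and take $N$ large. Since $\delta_{2k}<1$, we have $2k\le m$. Hence
$$\log N\le\sqrt m,\qquad k\ge\log^2N.$$
Splitting a vector into $k$-sparse blocks shows that $\delta_{2\omega k}\le2\omega\delta_{2k}$ for every integer $\omega\ge1$. We may therefore choose integers $\omega\to\infty$ so slowly that
$$\omega\le\log N,\qquad K:=\omega k=o(N),\qquad\delta:=\delta_{2K}\to0.$$
This $K$ is used in Lemmas 3.2 and 3.3. All estimates below are uniform in $T$, $x_0$ and $\sigma$. Define
$$f(u)=\big(\mathbb EF_g(u)^2\big)^{1/2},\qquad\Lambda(u)=-(\log f^2)'(u).$$

**Lemma 7.1.** *We have $f(0)^2\sim N$ and $0\le\Lambda(u)\le C(1+u)$ for all $u\ge0$. As $u$ and $N$ both tend to infinity,*
$$\Lambda(u)\sim u,\qquad\log\big(N/f(u)^2\big)\sim u^2/2.$$

*Proof.* Let $G(t)=\mathbb E(Z-t)_+^2$ for a standard normal $Z$. The Mills ratio expansion gives $G(t)\sim2\phi(t)/t^3$ and $-G'(t)\sim2\phi(t)/t^2$ as $t\to\infty$. Thus $-G'/G$ is positive, continuous and asymptotic to $t$.

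Let $\alpha_i$ be the norm of the $i$th column, so that $|\alpha_i^2-1|\le\delta$. Then $f(u)^2=2\sum_{i\notin T}\alpha_i^2G(u/\alpha_i)$. Hence $\Lambda(u)$ is a weighted average of the numbers $\alpha_i^{-1}(-G'/G)(u/\alpha_i)$. This proves the claims on $f(0)$ and $\Lambda$. The last claim follows by integration. ∎

The entries of $g$ are dependent, and $\|A\|$ may be large. Nevertheless $F_g$ concentrates. Put
$$t_0=\omega^{1/4}\sqrt{\log N},\qquad t_1=(\log N)^{1/4}.$$

**Lemma 7.2.** *There is a constant $C$ such that, for $1\le t\le t_0$, the event*
$$\mathcal G(t)=\Big\{\|g_T\|_2\le2\sqrt s+2t,\quad|F_g(u)-f(u)|\le C\omega^{-1/4}f(u)+8t\ \text{ for all }u\ge1\Big\}$$
*has probability at least $1-C(\log N)^2e^{-t^2/2}$.*

*Proof.* The bound on $g_T$ is Gaussian concentration for a $2$-Lipschitz function. For the second bound, set $\theta=4\omega^{-1/4}/\sqrt{\log N}$. Since $K\ge\omega\log^2N$, we have $\theta\ge4t_0/\sqrt K$.

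Suppose a closed set $E$ has probability at least $e^{-t^2/2}$, and let $\Delta=\operatorname{dist}(z,E)$. By (3.5),
$$\|\Delta\|_{L^2}\le3t,\qquad\mathbb P(\Delta>2t_0)\le N^{-\sqrt\omega/2}.$$
If $z'$ is a nearest point of $E$, then $\|g-A^\top z'\|_{[K]}\le2\Delta$. On $\{\Delta\le2t_0\}$, Lemma 3.3 therefore applies with $\rho=2\Delta$ and a threshold shift of at most $\theta$. Fix $u\ge\theta$. We use this observation twice.

First take $E=\{F_g(u)\le a\}$. Then $F_g(u+\theta)\le a+2\Delta$ on $\{\Delta\le2t_0\}$. Elsewhere we use $F_g\le\|g\|_2$, whose $L^4$ norm is $O(\sqrt N)$. Taking $L^2$ norms gives $f(u+\theta)\le a+6t+o(1)$.

Next take $E=\{F_g(u)\ge a\}$. Then $a\le F_g(u-\theta)+2\Delta$ on $\{\Delta\le2t_0\}$. Hence $(1-1/N)a\le f(u-\theta)+6t$.

By contraposition, with probability at least $1-2e^{-t^2/2}$,
$$f(u+\theta)-7t\le F_g(u)\le(1+2/N)f(u-\theta)+7t.$$
Take a union bound over the positive multiples of $\theta$ up to $2\sqrt{\log N}+\theta$. There are $O(\log^2N)$ of them. By monotonicity, the same bounds then hold on all of $[1,2\sqrt{\log N}]$ with $2\theta$ in place of $\theta$. On this interval, Lemma 7.1 gives $f(u\pm2\theta)/f(u)=1+O(\omega^{-1/4})$.

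Finally, $f(2\sqrt{\log N})=N^{-1/2+o(1)}$. So for larger $u$, monotonicity places both $F_g(u)$ and $f(u)$ in $[0,8t]$. ∎

Write $\mathcal H(t)=\mathcal G(t)\cap\{D\le5k\}$. Note that $\mathcal H(t_1)\subseteq\mathcal H(t_0)$.

**Lemma 7.3.** *Uniformly on $\mathcal H(t_0)\cap\{\tilde x\ne0\}$, we have $\lambda\to\infty$ and*
$$\|h\|_1\le2\sqrt s\|h\|_2+\frac{D_+}{2\lambda},\qquad\|h\|_*\le C\lambda\sqrt k.\tag{7.1}$$
*On all of $\mathcal H(t_0)$,*
$$\|h\|_2^2\le C(1+\|g\|_\infty^2)(s+|D|).\tag{7.2}$$

*Proof.* Suppose $\tilde x\ne0$. Identity (3.2) gives the first bound in (7.1), and also $\|Ah\|_2^2\le D_++2\lambda\sqrt s\|h\|_2$. By Lemma 3.2,
$$\|h\|_*\le4\|Ah\|_2+D_+/(\lambda\sqrt K).\tag{7.3}$$
Substituting gives $\|Ah\|_2^2\le2D_++8\lambda\sqrt s\|Ah\|_2$, and so
$$\|Ah\|_2^2\le4D_++64s\lambda^2\le Ck(1+\lambda^2).\tag{7.4}$$

Now $F_{A^\top r}(\lambda)=0$ and $\|g-A^\top r\|_{[K]}\le2\|Ah\|_2$. Lemma 3.3 yields
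$$F_g\big(\lambda+2\|Ah\|_2/\sqrt K\big)\le2\|Ah\|_2.$$
If $\lambda$ were bounded by a constant $\lambda_0$ along a subsequence, (7.4) would give $F_g(\lambda_0+1)=O(\sqrt k)=o(\sqrt N)$. But on $\mathcal G(t_0)$, Lemma 7.1 gives $F_g(\lambda_0+1)\ge c(\lambda_0)\sqrt N$. Hence $\lambda\to\infty$. The second bound in (7.1) now follows from (7.3) and (7.4).

For (7.2), note that $\|h\|_1\le2\sqrt s\|h\|_2+D_+$ on $\mathcal H(t_0)$. This includes the case $\tilde x=0$, where $h$ is $s$-sparse. Since $D_+\le K$, Lemma 3.2 and (3.1) give
$$\|h\|_2^2\le32\|Ah\|_2^2+8D_+\le40|D|+64\|g\|_\infty\big(2\sqrt s\|h\|_2+D_+\big).$$
Solving this quadratic inequality proves (7.2). ∎

### 7.3 Proof of the loss formula

*Proof of Theorem 5.2.* The event is $\mathcal G(t_1)$, which has the required probability by Lemma 7.2. Take any sequence of choices $(T,x_0,\sigma,z)$ with $z\in\mathcal H(t_1)$ and $N\to\infty$. It suffices to prove the bounds with $o(1)$ in place of $\varepsilon_N$ along a subsequence. The argument is deterministic. We use repeatedly that $t_1$ and $\|g_T\|_2$ are $o(\sqrt{R_0})$.

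If $\tilde x=0$, then $h=-x_0$ and the lower bound is immediate. Also (3.1) gives $(1-\delta)\|h\|_2^2\le D_-+2\|g_T\|_2\|h\|_2$, which implies the upper bound.

So assume $\tilde x\neq0$. By Lemma 7.3, $\lambda\to\infty$. Call the solution *active* if $\tilde x_i\ne0$ for every $i\in T$. If it is not active, then $\|h\|_2^2\ge\min_{i\in T}x_{0,i}^2$. Hence we need the upper bound in general, and asymptotic equality for active solutions. Put
$$a=\|h_T\|_2^2,\qquad b=\|h_{T^c}\|_2^2,\qquad p=\|h_{T^c}\|_1,\qquad B=\|h\|_*^2+R_0.$$

**Step 1: reduction to soft thresholding.** The optimality condition can be written as
$$h+\lambda v=w,\qquad w:=g+(I-A^\top A)h.$$
Lemma 3.2 gives $\|w-g\|_{[K]}\le\delta\|h\|_*$. In particular, $\|h_T+\lambda v_T\|_2=o(\sqrt B)$. It follows that
$$a\le s\lambda^2+o(B),\qquad\text{and }a=s\lambda^2+o(B)\text{ for active solutions}.\tag{7.5}$$
It also follows that $\lambda\langle v_T,h_T\rangle=-a+o(B)$. Since $\|Ah\|_2^2=a+b+o(B)$, identity (3.2) becomes
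$$D=b-a+2\lambda p+o(B).\tag{7.6}$$

For $i\notin T$ we have $|h_i|=(|w_i|-\lambda)_+$. So the convex differentiable function $H=F_w^2$ satisfies
$$H(\lambda)=b,\qquad H'(\lambda)=-2p.$$
Let $\xi=\delta\|h\|_*/\sqrt K$. Then $\xi p\le\delta B$, and $\xi=o(\lambda)$ by (7.1). Lemmas 3.3 and 7.2 give, uniformly in $u\ge1+\xi$,
$$(1-o(1))f(u+\xi)-o(\sqrt B)\le F_w(u)\le(1+o(1))f(u-\xi)+o(\sqrt B).\tag{7.7}$$

**Step 2: the off-support error.** We claim that
$$b=2p/\lambda+o(B).\tag{7.8}$$
After passing to a subsequence, either $\lambda\xi\to0$ or $\lambda\xi\ge c>0$.

Suppose $\lambda\xi\to0$. For each fixed $t\in\mathbb R$, Lemma 7.1 and (7.7) give
$$F_w(\lambda+t/\lambda)=(e^{-t/2}+o(1))f(\lambda)+o(\sqrt B).$$
The case $t=0$ shows that $f(\lambda)=\sqrt b+o(\sqrt B)$. Hence $H(\lambda+t/\lambda)=e^{-t}b+o(B)$. By convexity, for fixed $t>0$,
$$\frac{1-e^{-t}}t\,b-o(B)\le\frac{2p}\lambda\le\frac{e^t-1}t\,b+o(B).$$
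Dividing by $B$, and letting $N\to\infty$ and then $t\to0$, proves (7.8).

Suppose instead $\lambda\xi\ge c$. Then $p/\lambda\le\xi p/c=o(B)$, so we must show $b=o(B)$. Both sides of (7.7), with Lemma 7.1, give
$$F_w(\lambda+2\xi+1/\lambda)\le(e^{-1/2}+o(1))f(\lambda+\xi)+o(\sqrt B)\le e^{-1/2}\sqrt b+o(\sqrt B).$$
By convexity,
$$b\le H(\lambda+2\xi+1/\lambda)+2p(2\xi+1/\lambda)\le e^{-1}b+o(B).$$
Thus $b=o(B)$, and (7.8) holds in this case too.

Dividing (7.6) by $\lambda^2$, and using (7.8) and $b\ge0$, we obtain
$$b=D_+/\lambda^2+o(B).\tag{7.9}$$
In particular $D_+^2/(\lambda^2K)=O(Bk/K)=o(B)$. The first bound in (7.1) now gives $\|h\|_1/\sqrt K=o(\sqrt B)$. Therefore
$$B\sim\|h\|_2^2+R_0.\tag{7.10}$$

**Step 3: the size of $\lambda$.** By (7.7), $f(\lambda+\xi)^2=O(B)$. Lemma 7.1 then gives $\ell(B)\le(1+o(1))\lambda^2$. Pass to a subsequence on which
$$\ell(B)/\lambda^2\to\kappa\in[0,1].$$
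Since $B/s\ge\ell(s)\to\infty$, (2.1) gives
$$0\le R_0-s\ell(B)\le2s\log(B/s)=o(B).\tag{7.11}$$

*Case $\kappa<1$.* Fix $\gamma\in(\sqrt\kappa,1)$. We have $\log(N/B)\le(\kappa+o(1))\lambda^2/2$, whereas $\log(N/f(\gamma\lambda-\xi)^2)\sim\gamma^2\lambda^2/2$. Hence $f(\gamma\lambda-\xi)^2=o(B)$. Convexity and (7.7) give
$$b+2(1-\gamma)\lambda p\le H(\gamma\lambda)=o(B).$$
By (7.6), $a=-D+o(B)$. In particular $\psi(D)\le D_+=o(B)$, so $b=\psi(D)+o(B)$. For active solutions, (7.5) and (7.11) also give $a\ge R_0-o(B)$. For such solutions, therefore, $a=\max\{R_0,-D\}+o(B)$.

*Case $\kappa=1$.* By (7.11), $s\lambda^2=R_0+o(B)$. So $a\le R_0+o(B)$, and $a=R_0+o(B)$ for active solutions. By (7.6), $-D\le a+o(B)$. Hence $\max\{R_0,-D\}=R_0+o(B)$.

It remains to identify $b$. If $D_+\le B$, then $D_+/\lambda^2=o(B)$ and $\psi(D)\le B/\ell(5k)=o(B)$. Otherwise (7.9) gives $B\le D\le C\lambda^2B$, and (2.1) yields $\ell(D)\sim\ell(B)\sim\lambda^2$. Either way, (7.9) shows that $b=\psi(D)+o(B)$.

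In both cases $\|h\|_2^2=a+b\le\Psi(D)+o(B)$, and $\|h\|_2^2=\Psi(D)+o(B)$ for active solutions. By (7.10) and $R_0\le\Psi(D)$, we get $B=O(\Psi(D))$. This proves the theorem. ∎

### 7.4 Proof of the risk formula

*Proof of Theorem 5.3.* Let $M=R_0+|\mu|+\sqrt m$, so that $\|R_0+|D|\|_{L^4}\le CM$. For all $t$ we have $\Psi(t)\ge\max\{R_0,|t|/\ell(1)\}$. Also $\mathbb E|D|\ge\max\{|\mu|,\frac12\mathbb E|X|\}$. Hence
$$M\le C\,\mathcal R(\sigma)\log N.\tag{7.12}$$

Since $\mu\le k$, (3.3) gives $\mathbb P(D>5k)\le e^{-\log^2N}$. By Lemma 7.2, $\mathbb P(\mathcal H(t_1)^c)$ decays faster than every power of $\log N$, and $\mathbb P(\mathcal H(t_0)^c)$ decays faster than every power of $N$. We split the expected loss into three parts.

On $\mathcal H(t_1)$, Theorem 5.2 bounds the contribution by $(1+\varepsilon_N)\mathcal R(\sigma)$.

On $\mathcal H(t_0)\setminus\mathcal H(t_1)$, use (7.2). Its right side has $L^2$ norm at most $CM\log N$. By Cauchy–Schwarz and (7.12), this part contributes $o(\mathcal R(\sigma))$.

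For the remaining part, note that $x_0+A^\dagger z$ is always feasible. Lemmas 3.1(c) and 3.2, with $\|Ah\|_2\le\|z\|_2+\sigma$, give
$$\|h\|_2\le4(\|z\|_2+\sigma)+2\sqrt N\,\|A^\dagger\|\,\|z\|_2.$$
As $\sigma^2\le m+M$, the loss has $L^2$ norm at most $N^CM$. So $\mathcal H(t_0)^c$ also contributes $o(\mathcal R(\sigma))$. This proves the upper bound.

For the lower bound, on $\mathcal H(t_1)$ we have $\Psi(D)\le R_0+\sigma^2+5k\le\sigma^2+N$. For the signals in the statement, Theorem 5.2 therefore gives
$$\tilde R(\sigma;x_0)\ge(1-\varepsilon_N)\,\mathbb E\big[\Psi(D)\mathbf 1_{\mathcal H(t_1)}\big].$$
Since $\Psi(D)\le R_0+|D|$, Cauchy–Schwarz and (7.12) show that this expectation is $(1-o(1))\mathcal R(\sigma)$. ∎

We record one further estimate. Suppose $|\mu|\le\sqrt m\log N$. Split according to whether $D\le5\sqrt m\log N$. Then (2.2) and (3.3) give
$$\mathbb E\psi(D)\le(1+o(1))\,\mathbb ED_+/L+o(1).\tag{7.13}$$

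*Proof of Corollary 5.4.* By (7.13), $\mathcal R(\sigma)=\mathbb ED_-+o(\sqrt m)$. The variables $X/\sqrt{2m}$ have unit variance and converge in law to a standard normal $Z$. Hence $\mathbb ED_-/\sqrt{2m}\to\mathbb E(a-Z)_+=a\Phi(a)+\phi(a)$. ∎

### 7.5 Proofs of the minimax and maximin results

**Lemma 7.4.** $\ \inf_{\sigma>0}\mathcal R(\sigma)\sim\mathcal R(\sigma_*)\sim R_0+W$.

*Proof.* At $\mu=\mu_*$, (3.3) gives
$$\mathbb ED_-\le\frac{2m}{\mu_*\log N}=o(W).$$
Thus $\mathbb ED_+\sim\mu_*$. By (7.13), $\mathcal R(\sigma_*)\le(1+o(1))(R_0+W)$.

For the lower bound, fix $\varepsilon\in(0,\frac12)$. Suppose first that $\mu\ge(1-\varepsilon)\mu_*$. By Chebyshev's inequality, $D\ge(1-2\varepsilon)\mu_*$ with probability tending to one. Monotonicity of $\psi$ and (2.2) give
$$\mathcal R(\sigma)\ge R_0+(1-2\varepsilon-o(1))W.$$

Suppose instead that $\mu<(1-\varepsilon)\mu_*$. Then (3.4) and $\sqrt m\ge\log N$ give
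$$\mathcal R(\sigma)\ge\sqrt m\;\mathbb P\big(X\le-(1-\varepsilon)\mu_*-\sqrt m\big)\ge\sqrt m\,(\log N)^{-(1-\varepsilon)^2+o(1)}.$$
So $W=o(\mathcal R(\sigma))$ uniformly in this range. As $\mathcal R(\sigma)\ge R_0$, we get $\mathcal R(\sigma)\ge(1-o(1))(R_0+W)$. Now let $\varepsilon\to0$. ∎

Very small values of $\sigma$ require the classical lower bound for arbitrary estimators. We include the standard independent-blocks argument [12, 17] in the form needed here.

**Lemma 7.5.** *Every estimator has worst-case risk over $\Sigma_s^N$ at least $(1-o(1))R_0$.*

*Proof.* Fix $\varepsilon\in(0,1)$. Take $s$ disjoint blocks of $n=\lfloor N/s\rfloor$ indices. Independently in each block, place one entry $\beta=(1-\varepsilon)\sqrt{2\log n}$ at a uniformly random position.

Consider one block, with random position $i$. Revealing the other blocks can only lower its Bayes risk, and reduces the observation to $\beta Ae_i+z$. If $\pi$ is the posterior law of $i$, this Bayes risk equals $\beta^2(1-\mathbb E\|\pi\|_2^2)=\beta^2(1-\mathbb E\pi_i)$. For every $j$ in the block,
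$$\pi_i\le\pi_i/\pi_j\le\exp\big(\beta[g_i-g_j+(1+\delta)\beta]\big).$$
By Sudakov–Fernique and concentration, $\max_jg_j\ge(1-\varepsilon/2)\sqrt{2\log n}$ with probability tending to one. Also $g_i$ is bounded in probability. Hence $\mathbb E\pi_i\to0$, uniformly over blocks. Sum over the blocks and let $\varepsilon\to0$. ∎

*Proof of Theorem 5.5.* The range $\mu\le k$ contains $\mu_*$, and is covered by Theorem 5.3 and Lemma 7.4.

Let $\mu>k$. The columns of $A$ have squared norm at most $1+\delta$. Corollary 4.3 and Remark 4.5 give, for every $x_0\in\Sigma_s^N$,
$$\tilde R(\sigma;x_0)\ge\psi(k)/9\ge\sqrt m/18.\tag{7.14}$$
The error of $\tilde x$ dominates that of the solution of least Euclidean norm, which is a function of $y$ alone. So Lemma 7.5 gives $\sup_{x_0}\tilde R(\sigma;x_0)\ge(1-o(1))R_0$. Since $W=o(\sqrt m)$, these two bounds imply $\sup_{x_0}\tilde R(\sigma;x_0)\ge(1-o(1))(R_0+W)$. ∎

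*Proof of Corollary 5.6.* We have $W=s_*L$. By (2.2), $(c's_*)\ell(c's_*)\sim c'W$ for each fixed $c'\in(0,\infty)$. Since $t\ell(t)$ is increasing, $R_0/W\to c$. Apply Theorem 5.5. ∎

*Proof of Theorem 5.7.* The upper bound follows from Theorem 5.5. For the lower bound, let $x_0$ have $s$ entries equal to $N$. There are three ranges of $\sigma$.

- If $\sigma^2<m-k$, use (7.14). The hypothesis gives $R_0=o(k/\ell(s))$, and $\psi(k)\ge k/\ell(s)$. Hence $R_0+W=o(\psi(k))$.
- If $m-k\le\sigma^2\le N^2-N$, use the last statement of Theorem 5.3 and Lemma 7.4.
- If $\sigma^2>N^2-N$, then $-D\ge N^2/2$ with probability tending to one. Theorem 5.2 gives a risk of at least $N^2/3$. ∎

*Proof of Theorem 2.1.* For $A=I$, all restricted isometry constants vanish. Since $s\ell(s)^2=o(N)$, we can choose $k=o(N)$ with $s\ell(s)^2+\sqrt N\log N=o(k)$. Apply Theorems 5.5 and 5.7. ∎

*Proof of Theorem 2.2.* Let $k=\max\{2s,\lceil\sqrt m\log N\rceil\}$, so that $k\log(eN/k)=o(m)$. By [11, Theorem 9.2], $\delta_{2k}\le C\sqrt{k\log(eN/k)/m}$ with probability tending to one.

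By [15, Theorem 1.1], the least singular value of $\sqrt m\,A^\top$ is at most $\varepsilon(\sqrt N-\sqrt{m-1})$ with probability at most $(C\varepsilon)^{N-m+1}+e^{-cN}$. Taking $\varepsilon=2/N$ shows that $A$ has rank $m$ and $\|A^\dagger\|\le N^2$ with probability tending to one.

Every sequence of matrices satisfying these bounds is admissible. Theorem 5.5 therefore holds uniformly over them. ∎

### 7.6 Proof for general norms

*Proof of Theorem 6.1.* (a) Fix $\varepsilon\in(0,1)$ and let $\mu_2=(1-\varepsilon)\sqrt{2m\log m}$. If $\mu\ge\mu_2$, then
$$\mathbb E\|Ah\|_2\ge\mathbb E\|z\|_2-\sigma\ge\sqrt{m-1}-\sqrt{m-\mu_2}\ge\frac{\mu_2-1}{2\sqrt m}.$$
So the prediction risk is at least $(\frac12(1-\varepsilon)^2-o(1))\log m$.

Suppose $\mu<\mu_2$. The variable $\zeta=\|\mathrm P_{\mathcal T}(-z)\|_2$ is $1$-Lipschitz with mean at most $\sqrt d$. Hence $\mathbb P(\zeta^2>\sqrt m/2)\le e^{-\sqrt m/16}$. By (3.4), the event $\{D\le-\sqrt m,\ \zeta^2\le\sqrt m/2\}$ has probability at least $m^{-(1-\varepsilon)^2/2+o(1)}$.

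On this event $x_0$ is feasible, so $Ah\in\mathcal T$. Relation (3.1) holds for any norm. Thus either $\tilde x=0$, or
$$\sqrt m\le\|Ah\|_2^2+2\zeta\|Ah\|_2\le2\|Ah\|_2^2+\sqrt m/2.$$
In both cases $\|Ah\|_2^2\ge\sqrt m/4$. The prediction risk in this range is therefore at least a positive power of $m$. Let $\varepsilon\to0$.

(b) Write $x=(x_1,x')$, and put $n=N-1$ and $\alpha=\sqrt{\nu/N}$. Choose
$$\|x\|_{\mathcal K}=\alpha|x_1|+\|x'\|_2,\qquad\sigma^2=n-\sqrt{2n\log n}.$$
By symmetry assume $x_{0,1}>0$. Then $\mathcal T=\{u:\|u'\|_2\le-\alpha u_1\}$. The quantity $\|\mathrm P_{\mathcal T}z\|_2$ is the supremum of $\langle z,u\rangle$ over $u\in\mathcal T$ with $\|u\|_2\le1$. It is at most $|z_1|+\alpha\|z'\|_2$, and at least $\alpha\|z'\|_2/\sqrt2$ when $z_1\le0$. This gives $c\nu\le d\le C\nu$.

If $\tilde x'=0$, then $h'=0$ and $r_1^2\le\sigma^2-\|z'\|_2^2$. If $\tilde x'\ne0$, the KKT conditions say that $\|r\|_2=\sigma$, that $r'$ is a positive multiple of $\tilde x'$, and that $|r_1|\le\alpha\|r'\|_2\le\sqrt\nu$. In that case
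$$\|h'\|_2=\|z'\|_2-\|r'\|_2\le\|z'\|_2-\sigma+\sqrt\nu.$$
Since $h_1=z_1-r_1$, in both cases
$$\|h\|_2\le|z_1|+2\sqrt\nu+\big|\|z'\|_2-\sigma\big|+(\sigma^2-\|z'\|_2^2)_+^{1/2}.$$
The third term has $L^2$ norm at most $C+\sqrt n-\sigma\le\sqrt{\frac12\log N}+C$. The last has $L^2$ norm $o(1)$, by (3.3) in dimension $n$. ∎

## 8. Conclusions

For admissible matrices, fixing the residual bound in advance adds $2\sqrt{m\log\log N}/\log(N^2/m)$ to the risk $2s\log(N/s)$. Well below the critical sparsity $s_*$, this term dominates, and no matrix with normalized columns reduces its order. Well above $s_*$ it is negligible. There, (BP$_\sigma$) with $\sigma^2=\eta^2(m-2\sqrt{m\log\log N})$ is asymptotically minimax without knowledge of $s$.

The exact formulas are first-order asymptotics, and we have not estimated their rate of convergence. They also require vanishing restricted isometry constants and Gaussian noise of known level. Natural next steps are to relax these assumptions, and to find the exact risk for other structured norms, such as group norms.
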